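\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title[Non-equilibrium fluctuations of long-range exclusion with a barrier]{Non-equilibrium fluctuations of long-range\\ symmetric exclusion with an arbitrary barrier}
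\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem out of equilibrium for the density of the symmetric exclusion process on $\Z$ with jump rates proportional to $|x-y|^{-\gamma-1}$ and a barrier at the origin. It holds for every $\gamma>0$. The barrier may multiply the rates of the bonds crossing the origin by any bounded factors, for instance by $\alpha n^{-\beta}$ with $\beta\ge0$, and we identify all possible limits. The fluctuations created by the dynamics converge as soon as the initial state has a density profile, which need only be measurable. The limit is an Ornstein--Uhlenbeck process associated with the Laplacian or with a fractional Laplacian, with a continuity, Robin or Neumann condition at the origin when $\gamma>1$. For $\gamma>1$ we also obtain the fluctuations of the current.
\end{abstract}
\maketitle

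\section{Introduction}

A particle system with a conserved density can be described at two levels of precision. The \emph{hydrodynamic limit} is a law of large numbers, which gives a deterministic equation for the density. The \emph{fluctuations} are the corresponding central limit theorem, and they solve a linear stochastic equation. There is a general theory of fluctuations for systems started from an invariant measure \cite[Chapter 11]{KL}. Out of equilibrium much less is known, and the available theorems usually require a smooth profile and quantitative information on the initial law.

We consider the exclusion process on $\Z$ in which the contents of $x$ and $y$ are exchanged at a rate proportional to $|x-y|^{-\gamma-1}$. It is diffusive for $\gamma\ge2$ and superdiffusive for $\gamma<2$. Cardoso, Gon\c calves and Jim\'enez-Oviedo added a slow barrier, by multiplying the rates between negative and non-negative sites by $\alpha n^{-\beta}$, where $n$ is the scaling parameter. They studied the hydrodynamic limit in \cite{CGJdif,CGJsup}. In \cite{CGJ} they proved that, for $\gamma\ge2$ and in equilibrium, the density fluctuations converge to an Ornstein--Uhlenbeck process whose boundary condition depends on $\beta$ and $\gamma$. They left open the case $\gamma<2$ and the fluctuations of the current and of a tagged particle.

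Other equilibrium results for long jumps are \cite{GJ}, without a barrier, and \cite{BGJS}, with reservoirs. For nearest-neighbour jumps and one slow bond, the equilibrium fluctuations are in \cite{FGN}. The closest non-equilibrium result is that of Erhard, Franco, Gon\c calves, Neumann and Tavares \cite{EFGNT}. They treat the nearest-neighbour model with $\beta=1$ by means of a sharp bound on correlations, and they ask about $\beta\neq1$ and about the current. For nearest-neighbour models without a barrier see \cite{Rav,JL,JM} and the recent work \cite{LS}, which covers gradient models under an entropy assumption. We know of no non-equilibrium fluctuation theorem for long jumps with a barrier, and of no equilibrium one when $\gamma<2$.

Our results extend the theorem of \cite{CGJ} in the following directions.
\begin{itemize}
\item[I)] The system starts out of equilibrium. The part of the field created by the dynamics converges for \emph{every} sequence of initial laws that has a density profile, deterministic configurations included (Theorem \ref{thm:dyn}). This gives a necessary and sufficient condition for the convergence of the whole field, and a simple sufficient one (Theorem \ref{thm:clt}).
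\item[II)] Every $\gamma>0$ is allowed, and the test functions satisfy no boundary condition.
\item[III)] The barrier is any bounded modification of the crossing rates. Along subsequences it is described in the limit by a function $a$ and a number $\lambda\in[0,\infty]$. In particular a Robin condition does occur for $\gamma=2$, with the factor $\alpha\log(n)/n$.
\item[IV)] For $\gamma>1$, which is exactly when the rate $\sum_{x<0\le y}|x-y|^{-\gamma-1}$ of crossing a point is finite, we obtain a functional central limit theorem for the current (Theorem \ref{thm:cur}).
\end{itemize}
The proofs also cover the nearest-neighbour slow bond, and so answer the two questions of \cite{EFGNT} just mentioned (Remark \ref{rem:nn}).

Let us comment on the method. We write the field in mild form, with the semigroup of one particle. This device comes from the work of Nagy \cite{Nagy} and Faggionato \cite{Fag} on hydrodynamic limits. The semigroups converge because their Dirichlet forms converge in the sense of Mosco \cite{Mosco}; see \cite{Jara} for a related use of $\Gamma$-convergence. This identifies the drift, but not the noise, which involves products $\eta(x)\eta(y)$ on bonds that may concentrate at the barrier. The main step is to show that the two-point correlations vanish at positive times \emph{uniformly in the initial configuration}. No rate is needed, since the uniformity and the Markov property give the convergence of the quadratic variation. For the current we use the cut-off argument of Rost and Vares \cite{RV}, as in \cite{JL}.

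We do not treat the tagged particle with long jumps, unbounded crossing factors, or rates of convergence.

Section \ref{sec:res} contains the definitions and the results. Tightness is proved in Section \ref{sec:tight} and the limit is identified in Section \ref{sec:char}, using the correlation estimates of Section \ref{sec:corr}. Appendix \ref{sec:app}, which is independent of Sections \ref{sec:tight}--\ref{sec:corr}, contains everything that concerns a single particle.

\section{Statement of results}\label{sec:res}

\subsection{The model}
Fix $\gamma>0$ and $T>0$. Let $p(0)=0$ and $p(x)=c_\gamma|x|^{-\gamma-1}$ for $x\ne0$, where $c_\gamma$ makes $p$ a probability on $\Z$. For $n\ge3$ the time scale is
\[
\Theta(n)=n^\gamma\ \ (\gamma<2),\qquad \Theta(n)=n^2/\log n\ \ (\gamma=2),\qquad \Theta(n)=n^2\ \ (\gamma>2).
\]
We set $\kappa_2=c_2$, and $\kappa_\gamma=\sum_{j\ge1}j^2p(j)$ for $\gamma>2$.

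A bond $\{x,y\}$ is \emph{crossing} if $x<0\le y$. A \emph{barrier} is a family of numbers $r^n_{x,y}=r^n_{y,x}\ge0$, bounded uniformly in $n,x,y$, and equal to $1$ except on crossing bonds. Put $\xi^n_{x,y}=\Theta(n)p(y-x)r^n_{x,y}$. Each bond carries an independent Poisson process $N^{x,y}$ of rate $\xi^n_{x,y}$, and the contents of $x$ and $y$ are exchanged when it rings. This \emph{stirring construction} defines a Markov process $\eta_t$ on $\Omega=\{0,1\}^{\Z}$ with generator
\[
\mathcal L_n\Psi(\eta)=\sum_{x<y}\xi^n_{x,y}\,[\Psi(\eta^{x,y})-\Psi(\eta)],
\]
where $\eta^{x,y}$ is $\eta$ after the exchange. The model of \cite{CGJ} has $r^n_{x,y}=\alpha n^{-\beta}$ on all crossing bonds, with $\alpha>0$ and $\beta\geq0$. We write $\mu_n$ for the initial law and $\E$ for the expectation. The sequence $(\mu_n)$ is \emph{associated} to a measurable $g:\R\to[0,1]$ if $n^{-1}\sum_xF(x/n)\eta(x)\to\int Fg$ in $\mu_n$-probability for every $F\in C_c(\R)$.

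\subsection{Notation}
We identify a function $h$ on $\Z$ with the step function $u\mapsto h(\lfloor nu\rfloor)$, and likewise on $\Z^2$. The norms $\|\cdot\|_q$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^q(\R)$, so that $\|h\|_2^2=n^{-1}\sum_xh(x)^2$. For $f:\R\to\R$ let $f^n(x)=f(x/n)$. Constants $C$ never depend on $n$.

The generator and the weighted energy of one particle are
\[
A_nh(x)=\sum_y\xi^n_{x,y}[h(y)-h(x)],\qquad
\cE_n(h;w)=\frac1n\sum_{x<y}\xi^n_{x,y}\,w(x,y)\,[h(y)-h(x)]^2 .
\]
Let $\cE_n(h)=\cE_n(h;1)$, which equals $-\langle h,A_nh\rangle$ for $h\in L^2$. The operator $A_n$ has norm at most $Cn^2$ on every $L^q$, and $P^n_t=e^{tA_n}$ has a symmetric Markov kernel $P^n_t(x,y)$. Put $D^n_t(h)=\langle h,h-P^n_th\rangle$. By the spectral theorem, for $k\ge1$,
\begin{equation}\label{spec}
\begin{gathered}
\|P^n_th-h\|_2^2+t\,\cE_n(P^n_th)+\|t^kA_n^kP^n_th\|_2^2\le C_kD^n_t(h),\\
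D^n_t(h)\le\min\{\|h\|_2^2,\ t\,\cE_n(h)\}.
\end{gathered}
\end{equation}

\begin{definition}\label{def:bar}
The barrier \emph{converges to $(a,\lambda)$} if the following two conditions hold.
\begin{itemize}
\item[(B1)] If $\gamma<2$, then $r^n\to a$ weakly-$*$ in $L^\infty(\R^2)$.
\item[(B2)] If $\gamma>1$, then $\liminf_n\lambda_n(\ve)$ and $\limsup_n\lambda_n(\ve)$ both tend to $\lambda\in[0,\infty]$ as $\ve\downarrow0$, where
\[
\lambda_n(\ve)=\frac1n\sum_{x<0\le y\le x+\ve n}\xi^n_{x,y}.
\]
\end{itemize}
\end{definition}

By weak-$*$ compactness, a diagonal argument and monotonicity in $\ve$, \emph{every} barrier converges along a subsequence. All our statements and proofs are valid along subsequences. For the factor $\alpha n^{-\beta}$ we have $a(u,v)=\alpha\one_{\{\beta=0\}}$ when $uv<0$, and $\lambda=\lim\alpha m\,\Theta(n)n^{-1-\beta}$ with $m=\sum_{j\ge1}jp(j)$. This gives the following table.
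\begin{center}
\begin{tabular}{c|c|c|c}
 & $\lambda=\infty$ (continuity) & $\lambda=\alpha m$ (Robin) & $\lambda=0$ (Neumann)\\ \hline
$\gamma>2$ & $\beta<1$ & $\beta=1$ & $\beta>1$\\
$\gamma=2$ & $\beta<1$ & --- & $\beta\ge1$\\
$1<\gamma<2$ & $\beta<\gamma-1$ & $\beta=\gamma-1$ & $\beta>\gamma-1$
\end{tabular}
\end{center}
For $\gamma=2$, the factor $\alpha\log(n)/n$ gives $\lambda=\alpha m$.

Let $\X$ be the disjoint union of $(-\infty,0^-]$ and $[0^+,\infty)$, with $0$ read as $0^+$, and let $[f]=f(0^+)-f(0^-)$. For a bounded symmetric weight $w\ge0$ define
\begin{equation}\label{form}
\cE(f;w)=\lambda\,w(0^-,0^+)[f]^2+
\begin{cases}
\displaystyle\kappa_\gamma\int_{\R\setminus\{0\}}w(u,u)f'(u)^2\,du,&\gamma\ge2,\\[3mm]
\displaystyle\frac{c_\gamma}2\iint a(u,v)w(u,v)\frac{(f(u)-f(v))^2}{|u-v|^{1+\gamma}}\,du\,dv,&\gamma<2.
\end{cases}
\end{equation}
Here $\infty\cdot0=0$, and the first term is omitted if $\gamma\le1$. Let $\cE(f)=\cE(f;1)$ and $\sigma=\min\{\gamma/2,1\}$. The domain $\cD$ consists of the $f\in H^\sigma(\R_-)\oplus H^\sigma(\R_+)$ with $\cE(f)<\infty$, normed by $(\|f\|_2^2+\cE(f))^{1/2}$. For $\gamma>1$ its elements are continuous on $\X$.

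The form $\cE$ is closed (Lemma \ref{lem:core}) and decreases under normal contractions, so it is a Dirichlet form. We denote its generator by $A$ and its semigroup, extended to every $L^q$, by $P_t$. Given a profile $g$, we put
\[
\rho_t=P_tg,\qquad \chi_t(u,v)=\rho_t(u)[1-\rho_t(v)]+\rho_t(v)[1-\rho_t(u)].
\]
If $\gamma>1$ and $t>0$, then $\rho_t$ is continuous on $\X$ (Proposition \ref{prop:mean}).

Our test functions form the space $\cT$ of functions of bounded variation with $\sup_u(1+u^2)|f(u)|<\infty$. It contains the indicators of bounded intervals. It also contains the nuclear Fr\'echet space $\mathcal S(\R^*)$ of functions that agree with a Schwartz function on each of $(-\infty,0)$ and $[0,\infty)$. For $f\in\cT$ we have $f^n\to f$ in $L^1\cap L^2$.

\subsection{Main results}
For a summable $h$ on $\Z$ the density fluctuation field is
\[
\cY^n_t(h)=\frac1{\sqrt n}\sum_xh(x)\big(\eta_t(x)-\E[\eta_t(x)]\big).
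\]
Since $\E[\eta_t\mid\eta_0]=P^n_t\eta_0$, we have $\cY^n_t=\cU^n_t+\cZ^n_t$, where
\[
\cU^n_t(h)=\cY^n_0(P^n_th),\qquad
\cZ^n_t(h)=\frac1{\sqrt n}\sum_xh(x)\big(\eta_t(x)-P^n_t\eta_0(x)\big).
\]
For $f\in\cT$ we write $\cY^n_t(f)$ for $\cY^n_t(f^n)$, and similarly for $\cU^n$ and $\cZ^n$.

To describe the limit, let $\cW$ be the centred Gaussian process, linear in $\phi\in L^2([0,T];\cD)$, with
\[
E[\cW(\phi)^2]=\int_0^T\cE(\phi_s;\chi_s)\,ds,
\qquad\text{and set}\qquad
\cZ_t(f)=\cW\big(s\mapsto\one_{\{s<t\}}P_{t-s}f\big).
\]
In the three theorems below, $\gamma>0$, the barrier converges to $(a,\lambda)$, and $(\mu_n)$ is associated to $g$.

\begin{thm}[Fluctuations created by the dynamics]\label{thm:dyn}
For every $t\in[0,T]$ the laws of $\eta_t$ are associated to $\rho_t$. For $\mathbf f\in\cT^k$ the process $\cZ(\mathbf f)$ has a continuous version, and for every bounded continuous $\Phi$ on the Skorohod space $D([0,T],\R^k)$,
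\begin{equation}\label{quenched}
\E\big[\Phi(\cZ^n(\mathbf f))\mid\eta_0\big]\longrightarrow E\big[\Phi(\cZ(\mathbf f))\big]\qquad\text{in probability.}
\end{equation}
Consequently $\cY^n(\mathbf f)$ converges in distribution if and only if $\cU^n(\mathbf f)$ does. Its limit is then the sum of the limit of $\cU^n(\mathbf f)$ and an independent copy of $\cZ(\mathbf f)$.
\end{thm}

To make the limit of $\cU^n$ explicit we use two assumptions.
\begin{itemize}
\item[(H1)] $\E[\cY^n_0(h)^2]\le C(\|h\|_1+\|h\|_2)^2$ for all $n$ and all summable $h$.
\item[(H2)] The finite-dimensional distributions of $(\cY^n_0(F))_{F\in C_c^\infty(\R\setminus\{0\})}$ converge to those of a process $\cY_0$, which need not be Gaussian.
\end{itemize}
By Fatou's lemma $\cY_0$ obeys the bound in (H1), so it extends by continuity to $L^1\cap L^2$. Both assumptions hold for deterministic configurations, with $\cY_0=0$. They hold for product measures whose marginal densities converge a.e.\ to $g$; then $\cY_0$ is a white noise of variance $g(1-g)$, by Lindeberg's theorem. Also, (H1) holds if the covariances between distinct sites are $O(1/n)$, as is assumed in \cite{EFGNT}.

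\begin{thm}[CLT for the density]\label{thm:clt}
Assume (H1) and (H2), and let
\[
\cY_t(f)=\cY_0(P_tf)+\cZ_t(f),
\]
with $\cY_0$ independent of $\cW$. Then $\cY^n(\mathbf f)\to\cY(\mathbf f)$ in distribution in $D([0,T],\R^k)$ for every $\mathbf f\in\cT^k$, and the limit is continuous. Moreover, $\cY^n\to\cY$ in distribution in $D([0,T],\mathcal S'(\R^*))$.
\end{thm}

For $\gamma>1$, let $J^n_t(u)$ be the net number of particles that jump from $\{x<un\}$ to $\{x\ge un\}$ during $[0,t]$, and let $\cJ^n_t(u)=n^{-1/2}(J^n_t(u)-\E[J^n_t(u)])$. Fix a smooth non-decreasing $G$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $K\ge1$ put $G_K=G(\cdot/K)$ and $H_{u,K}=\one_{[u,\infty)}-G_K\in\cT$.

\begin{thm}[CLT for the current]\label{thm:cur}
Assume $\gamma>1$, (H1) and (H2). For every $u\in\R$ the limit
\[
\cJ_t(u)=\lim_{K\to\infty}\big[\cY_t(H_{u,K})-\cY_0(H_{u,K})\big]
\]
exists in mean square for the supremum norm on $[0,T]$. Moreover $\cJ^n(u)\to\cJ(u)$ in distribution in $D([0,T],\R)$, jointly for finitely many $u$ and jointly with $\cY^n(\mathbf f)$.
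\end{thm}

\begin{rem}[The martingale problem]
Let $f$ be in the domain of $A$, with $f,Af\in\cT$. The identity $P_{t-r}f-\int_r^tP_{s-r}Af\,ds=f$ gives
\[
\cY_t(f)-\cY_0(f)-\int_0^t\cY_s(Af)\,ds=\cW(\one_{[0,t]}f),
\]
a Gaussian martingale with quadratic variation $\int_0^t\cE(f;\chi_s)ds$. If $\gamma\ge2$, an integration by parts shows that $Af=\kappa_\gamma f''$ for $f\in\mathcal S(\R)$ when $\lambda=\infty$, and for $f\in\mathcal S(\R^*)$ with $\kappa_\gamma f'(0^\pm)=\lambda[f]$ when $\lambda<\infty$. This covers the test functions of \cite{CGJ}. For the Bernoulli measure $\nu_b$ the quadratic variation is $2b(1-b)t\,\cE(f)$, and we recover the main theorem of \cite{CGJ}, with constants normalised as in \eqref{form}.
\end{rem}

\begin{rem}[Nearest-neighbour jumps]\label{rem:nn}
For $\gamma>2$ the proofs use only that $p$ is symmetric and non-increasing on $\{1,2,\dots\}$, that $p(1)>0$, and that $p(j)\le C|j|^{-\gamma-1}$. Hence the three theorems hold for the simple exclusion process with a slow bond of rate $\alpha n^{-\beta}$, for all $\beta\ge0$. This answers Open Question 3 of \cite{EFGNT}, and the part of Open Question 2 about the current.
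\end{rem}

\section{Tightness of the fluctuation fields}\label{sec:tight}

For a bounded measurable map $s\mapsto\phi_s$ into $\ell^1(\Z)$, consider the martingale
\[
M^n_t(\phi)=\frac1{\sqrt n}\sum_{x<y}\int_0^t[\phi_s(y)-\phi_s(x)]\,[\eta_{s-}(x)-\eta_{s-}(y)]\,\big(dN^{x,y}_s-\xi^n_{x,y}ds\big).
\]
Its jumps are bounded by $2n^{-1/2}\sup_s\|\phi_s\|_\infty$. With $w_\eta(x,y)=[\eta(x)-\eta(y)]^2\le1$, its predictable quadratic variation is
\begin{equation}\label{bracket}
\langle M^n(\phi)\rangle_t=\int_0^t\cE_n(\phi_s;w_{\eta_s})\,ds\le\int_0^t\cE_n(\phi_s)\,ds.
\end{equation}
Dynkin's formula, applied to $P^n_{t-s}h$ and to $h$, gives
\begin{equation}\label{mild}
\cZ^n_t(h)=M^n_t(P^n_{t-\cdot}h)=M^n_t(h)+\int_0^t\cZ^n_s(A_nh)\,ds.
\end{equation}
Since $\int_0^t\cE_n(P^n_sh)ds=\frac12(\|h\|_2^2-\|P^n_th\|_2^2)$, for any initial law we have
\begin{equation}\label{var}
\E[\cZ^n_t(h)^2]\le\tfrac12\|h\|_2^2 .
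\end{equation}

\subsection{Tightness of the dynamical part}

\begin{prop}\label{prop:tightZ}
For any initial laws and any $f\in\cT$, the sequence $\cZ^n(f)$ is tight in $D([0,T],\R)$ and its limit points are continuous.
\end{prop}

\begin{proof}
We use the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur}: a martingale $M$ started from $0$, with continuous bracket and jumps bounded by a constant $c$, satisfies $E[\sup_{s\le t}M_s^8]\le C(E[\langle M\rangle_t^4]+c^8)$.

Let $s<t$ and $h=f^n$. By \eqref{mild}, $\cZ^n_t(h)-\cZ^n_s(h)=M^n_t(\phi)$, where $\phi_r=P^n_{s-r}(P^n_{t-s}h-h)$ for $r\le s$ and $\phi_r=P^n_{t-r}h$ for $s<r\le t$. By \eqref{bracket} and Lemma \ref{lem:tail}(c),
\[
\langle M^n(\phi)\rangle_t\le\tfrac12\|P^n_{t-s}h-h\|_2^2+\tfrac12\big(\|h\|_2^2-\|P^n_{t-s}h\|_2^2\big)=D^n_{t-s}(h)\le C(t-s)^{1/3}.
\]
Therefore
\[
\E\big[|\cZ^n_t(h)-\cZ^n_s(h)|^8\big]\le C\big((t-s)^{4/3}+n^{-4}\big).
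\]
Divide $[0,T]$ into $n^3$ equal cells. If $s<t$ are grid points, then $n^{-4}\le C(t-s)^{4/3}$. By Kolmogorov's criterion, the linear interpolations of $\cZ^n(h)$ on this grid are tight in $C([0,T],\R)$.

It remains to show that the largest oscillation in a cell tends to $0$. We use the last expression in \eqref{mild}. Since $|\cZ^n_s(A_nh)|\le\sqrt n\,\|A_nh\|_1\le Cn^{5/2}$, the integral varies by at most $Cn^{-1/2}$ in a cell. The bracket of $M^n(h)$ increases in a cell by at most $Tn^{-3}\cE_n(h)\le C/n$. So the oscillation of $M^n(h)$ in a cell has eighth moment at most $Cn^{-4}$, and the maximum over the cells has eighth moment at most $C/n$.
\end{proof}

\subsection{Tightness of the transported initial field}

\begin{prop}\label{prop:tightU}
Under (H1), the sequence $\cU^n(f)$ is tight in $C([0,T],\R)$ for every $f\in\cT$.
\end{prop}

\begin{proof}
We claim that there is $\ve\in(0,1)$ such that
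\begin{equation}\label{deriv}
\|A_nP^n_tf^n\|_1+\|A_nP^n_tf^n\|_2\le Ct^{\ve-1},\qquad 0<t\le T.
\end{equation}
Let $v(s)=P^n_sf^n-f^n$ for $s\in[t,2t]$. By \eqref{spec} and Lemma \ref{lem:tail}(c), $t^i\|v^{(i)}(s)\|_2\le C_it^{1/6}$ for all $i\ge0$. The case $i=1$ is the $L^2$ bound.

For the $L^1$ bound we use the Landau--Kolmogorov inequality \cite[Chapter 2, \S5]{DL}, which extends to functions with values in a Banach space $B$ by duality:
\[
t\|v'(t)\|_B\le C_k\big(m_0+m_0^{1-1/k}m_k^{1/k}\big),\qquad m_i=t^i\sup_{[t,2t]}\|v^{(i)}\|_B .
\]
Take $B=L^1(I_j)$ with $I_j=\{2^j\le1+|u|<2^{j+1}\}$. The Cauchy--Schwarz inequality gives $m_0,m_k\le C_k2^{j/2}t^{1/6}$. Lemma \ref{lem:tail}(c) also gives $m_0\le C2^{-\delta j}$, for a fixed $\delta>0$. Hence
\[
t\|v'(t)\|_{L^1(I_j)}\le C_k\,2^{-\delta j(1-1/k)}\big(2^{j/2}t^{1/6}\big)^{1/k}.
\]
Choose $k$ with $\delta(k-1)>1/2$ and sum over $j\ge0$. This proves \eqref{deriv} with $\ve=1/(6k)$.

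Now $\partial_t\cU^n_t(f)=\cY^n_0(A_nP^n_tf^n)$. Take $q\in(1,2]$ with $q(1-\ve)<1$. By (H1) and \eqref{deriv}, $\E[\cU^n_0(f)^2]$ and $\E\int_0^T|\partial_t\cU^n_t(f)|^qdt$ are bounded in $n$. Tightness follows because $W^{1,q}([0,T])$ embeds compactly in $C([0,T],\R)$.
\end{proof}

\section{Characterization of limit points}\label{sec:char}

Let $\cC$ be the space of compactly supported functions that are smooth on each component of $\X$, where we also require $[F]=0$ unless $\gamma>1$ and $\lambda<\infty$. It is dense in $\cD$ by Lemma \ref{lem:core}. We write $\eta^n\rightharpoonup g$ for weak-$*$ convergence in $L^\infty(\R)$. The following result is proved in Section \ref{sec:corr}.

\begin{prop}\label{prop:loceq}
Let the process start from deterministic configurations $\eta^n\rightharpoonup g$. Then the laws of $\eta_t$ are associated to $\rho_t$ for every $t$. Moreover, for $F\in\cC$ and $0\le s<t\le T$,
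\[
\int_s^t\cE_n(F^n;w_{\eta_r})\,dr\longrightarrow\int_s^t\cE(F;\chi_r)\,dr\qquad\text{in mean square.}
\]
\end{prop}

\begin{rem}\label{rem:red}
The $[0,1]$-valued functions form a compact metrizable space for the weak-$*$ topology, and association to $g$ means convergence to $g$ in probability in this space. Suppose that functions $\Psi_n$ on $\Omega$ satisfy $\Psi_n(\eta^n)\to\ell$ whenever $\eta^n\rightharpoonup g$, along any subsequence. Then $\limsup_n\sup|\Psi_n-\ell|$, with the supremum taken over a ball around $g$, vanishes with the radius. So $\Psi_n\to\ell$ in probability under any laws associated to $g$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
By Remark \ref{rem:red}, it suffices to prove the first two assertions for deterministic $\eta^n\rightharpoonup g$. The first is then part of Proposition \ref{prop:loceq}. For the second, by Proposition \ref{prop:tightZ} and the Cram\'er--Wold device, we must identify the limit of a finite sum
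\[
\sum_i\cZ^n_{t_i}(f_i)=M^n_T(\phi^n),\qquad \phi^n_s=\sum_i\one_{\{s<t_i\}}P^n_{t_i-s}f_i^n .
\]
Define $\phi_s$ in the same way from $P_t$ and the $f_i$. We show that, for every $t$,
\begin{equation}\label{qv}
\langle M^n(\phi^n)\rangle_t\longrightarrow\int_0^t\cE(\phi_s;\chi_s)\,ds\qquad\text{in probability.}
\end{equation}
The brackets are continuous and the jumps are $O(n^{-1/2})$. So by the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, \eqref{qv} implies that $M^n_T(\phi^n)$ converges to a centred Gaussian variable with the variance of $\cW(\phi)=\sum_i\cZ_{t_i}(f_i)$.

Let $s\mapsto F_s\in\cC$ be constant on each of finitely many intervals. By Proposition \ref{prop:sg} and Lemma \ref{lem:weights}, for every $s$,
\[
\cE_n(\phi^n_s-F^n_s)=\langle-A_n\phi^n_s,\ \phi^n_s-2F^n_s\rangle+\cE_n(F^n_s)\longrightarrow\cE(\phi_s-F_s).
\]
By \eqref{spec} and Lemma \ref{lem:tail}(c), $\cE_n(P^n_rf_i^n)\le Cr^{-2/3}$. Thus dominated convergence gives
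\[
\int_0^T\cE_n(\phi^n_s-F^n_s)\,ds\longrightarrow\int_0^T\cE(\phi_s-F_s)\,ds=:e(F)^2 .
\]
Since $0\le w_\eta\le1$ and $0\le\chi_s\le1$, the triangle inequality shows that replacing $\phi^n$ by $F^n$ and $\phi$ by $F$ changes the square roots of the two sides of \eqref{qv} by at most $e(F)+o(1)$. After this replacement, \eqref{qv} follows from Proposition \ref{prop:loceq}. Finally, $e(F)$ can be made arbitrarily small, because $\phi\in L^2([0,T];\cD)$ and $\cC$ is dense in $\cD$. This proves \eqref{qv}, and hence \eqref{quenched}.

We turn to the last assertion. As $\cU^n$ is a function of $\eta_0$, \eqref{quenched} shows that $\cU^n(\mathbf f)$ and $\cZ^n(\mathbf f)$ are asymptotically independent. If $\cU^n(\mathbf f)$ converges, then the pair converges, and so does the sum since $\cZ(\mathbf f)$ is continuous. Conversely, suppose that $\cY^n(\mathbf f)$ converges. Then $\cU^n(\mathbf f)=\cY^n(\mathbf f)-\cZ^n(\mathbf f)$ is tight. Each of its limit points, added to an independent copy of $\cZ(\mathbf f)$, has the law of the limit of $\cY^n(\mathbf f)$. Gaussian characteristic functions do not vanish, so the limit point is unique.
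\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
For $f\in\cT$, Proposition \ref{prop:sg} gives $P^n_tf^n\to P_tf$ in $L^1\cap L^2$. So by (H1), for $F\in C_c^\infty(\R\setminus\{0\})$,
\[
\limsup_n\E\big[(\cU^n_t(f)-\cY^n_0(F))^2\big]\le C\big(\|P_tf-F\|_1+\|P_tf-F\|_2\big)^2 .
\]
The right-hand side can be made arbitrarily small. By (H2), the finite-dimensional distributions of $\cU^n$ converge to those of $(t,f)\mapsto\cY_0(P_tf)$. Proposition \ref{prop:tightU} and Theorem \ref{thm:dyn} now give the first assertion.

For the second we use Mitoma's theorem \cite{Mit}. Processes with values in the dual of a nuclear Fr\'echet space converge in the Skorohod space if they are tight when evaluated at each test function and their finite-dimensional distributions converge. Both conditions hold because $\mathcal S(\R^*)\subset\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cur}]
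Let $H=\one_{[u,\infty)}$. Since $\gamma>1$, the sum $\sum_{x,y}\xi^n_{x,y}|H^n(y)-H^n(x)|$ is finite. Hence $M^n(H^n)$ is well defined and $A_nH^n$ is summable. Compensating the jumps counted by $J^n_t(u)$ and subtracting the mean, we get
\[
\cJ^n_t(u)=M^n_t(H^n)+\int_0^t\cY^n_s(A_nH^n)\,ds .
\]
Dynkin's formula gives the same identity for $\cY^n_t(H_{u,K})-\cY^n_0(H_{u,K})$, with $H_{u,K}$ in place of $H$. The difference of these two processes is therefore $M^n_t(G^n_K)+\int_0^t\cY^n_s(A_nG^n_K)ds$.

By (H1) and \eqref{var}, $\E[\cY^n_s(h)^2]\le C(\|h\|_1+\|h\|_2)^2$ for all $s$. Doob's inequality, \eqref{bracket} and Lemma \ref{lem:tail}(a) yield
\[
\E\Big[\sup_{t\le T}\big|\cJ^n_t(u)-\cY^n_t(H_{u,K})+\cY^n_0(H_{u,K})\big|^2\Big]\le CK^{-\delta},
\]
uniformly in $n$. By Theorem \ref{thm:clt} and Fatou's lemma, the processes $\cY_\cdot(H_{u,K})-\cY_0(H_{u,K})$ form a Cauchy family in the stated sense. Since the last bound is uniform in $n$, we may exchange the limits in $n$ and $K$. The same argument gives the joint convergence.
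\end{proof}

\section{Useful correlation estimates}\label{sec:corr}

In this section the initial configuration is deterministic. We first treat the mean, then the covariances, and finally prove Proposition \ref{prop:loceq}. We write $N_n(h)^2=\|h\|_2^2+\cE_n(h)$.

\subsection{The mean}

\begin{prop}\label{prop:mean}
If $\eta^n\rightharpoonup g$ and $t>0$, then $P^n_t\eta^n\to\rho_t$ in $L^2_{\rm loc}$. If $\gamma>1$, then $\rho_t$ is continuous on $\X$ and the convergence is locally uniform.
\end{prop}

\begin{proof}
For an integer $K\ge4$ let $\eta^n_K$ and $g_K$ be the products of $\eta^n$ and $g$ with $\one_{[-K,K)}$. Then $\eta^n_K\to g_K$ weakly in $L^2$. By symmetry and Proposition \ref{prop:sg}, $P^n_t\eta^n_K\to P_tg_K$ weakly in $L^2$. By \eqref{spec}, $N_n(P^n_t\eta^n_K)$ is bounded in $n$. So Lemma \ref{lem:sob} upgrades this convergence to the stated one, with a limit that is continuous on $\X$ if $\gamma>1$.

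By Lemma \ref{lem:tail}(b), on $[-K/4,K/4]$ we have $0\le P^n_t(\eta^n-\eta^n_K)\le CK^{-\delta}$. Passing to the limit gives $0\le P_tg_{K'}-P_tg_K\le CK^{-\delta}$ there, for all $K'>K$. We conclude by letting $K'\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{The covariances}
For $x\ne y$, let $\varphi^\eta_t(x,y)$ be the covariance of $\eta_t(x)$ and $\eta_t(y)$ when $\eta_0=\eta$. Part (a) below is classical \cite[Chapter VIII]{Lig}.

\begin{prop}\label{prop:cov}
\begin{itemize}
\item[(a)] We have $\varphi^\eta_t\le0$ and $\sum_{y\ne x}|\varphi^\eta_t(x,y)|\le1/4$.
\item[(b)] If $\gamma>1$, then for all $t\in(0,T]$ and $R\ge1$,
\[
\lim_{n\to\infty}\ \sup_{\eta\in\Omega}\ \max_{x\ne y,\ |x|,|y|\le Rn}|\varphi^\eta_t(x,y)|=0 .
\]
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $A_n^{(2)}$ be the generator of two exclusion particles. A direct computation gives
\[
\partial_t\varphi^\eta_t(x,y)=A_n^{(2)}\varphi^\eta_t(x,y)-\xi^n_{x,y}\big[P^n_t\eta(x)-P^n_t\eta(y)\big]^2,\qquad\varphi_0^\eta=0 .
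\]
Hence $\varphi^\eta_t\le0$. If $\eta$ has finitely many particles, their number is conserved, so $\sum_{y\ne x}|\varphi^\eta_t(x,y)|=\operatorname{Var}\eta_t(x)\le1/4$. The general case follows by truncating $\eta$ and using Fatou's lemma.

(b) Let $\theta\in(0,1/4]$ be the exponent of Lemma \ref{lem:sob}, and let $0<\tau\le\min\{1,t/2\}$. Compare $h(x)$ with the average of $h$ over $\lceil n\sqrt\tau\,\rceil$ consecutive sites, starting at $x$ and on the same side of the barrier. That lemma gives
\[
\|h\|_\infty\le\tau^{-1/4}\|h\|_2+C\tau^{\theta/2}N_n(h).
\]
For $h=P^n_\tau\psi-\psi$ we have $\|h\|_2^2\le\tau\cE_n(\psi)$ and $\cE_n(h)\le\cE_n(\psi)$. Thus, for $\psi\in L^2$,
\begin{equation}\label{supcont}
\|P^n_\tau\psi-\psi\|_\infty\le C\tau^{\theta/2}\cE_n(\psi)^{1/2}.
\end{equation}
Applying the same lemma and \eqref{spec} to $P^n_\tau\one_{\{z\}}$, we also obtain
\begin{equation}\label{deloc}
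\sup_{x,z}P^n_\tau(x,z)\le C_\tau n^{-1/2}.
\end{equation}

Let $K\ge R$. By the stirring construction and Lemma \ref{lem:tail}(b), removing the particles of $\eta$ outside $[-2Kn,2Kn]$ changes $\varphi^\eta_t(x,y)$ by at most $CK^{-\delta}$. We therefore assume that $\|\eta\|_2^2\le5K$. Put $\psi=P^n_{t-\tau}\eta$. Then $0\le\psi\le1$ and, by \eqref{spec}, $\cE_n(\psi^2)\le4\cE_n(\psi)\le CK/t$.

Trace the contents of $x$ and $y$ backwards from time $t$ to time $t-\tau$, and call $X$ and $Y$ the sites reached. They are distinct and independent of $\eta_{t-\tau}$, with laws $P^n_\tau(x,\cdot)$ and $P^n_\tau(y,\cdot)$. Conditioning on $(X,Y)$ gives
\begin{equation}\label{split}
\varphi^\eta_t(x,y)=\operatorname{Cov}(\psi(X),\psi(Y))+E\big[\varphi^\eta_{t-\tau}(X,Y)\big].
\end{equation}
By \eqref{supcont},
\[
\operatorname{Var}\psi(X)\le E[(\psi(X)-\psi(x))^2]=(P^n_\tau\psi^2-\psi^2)(x)-2\psi(x)(P^n_\tau\psi-\psi)(x)\le C\tau^{\theta/2}\sqrt{K/t}.
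\]
The same holds for $Y$, and this bounds the first term of \eqref{split}.

For the second term, note that $\{X,Y\}$ has the law at time $\tau$ of the exclusion process started from $\{x,y\}$. Let $q=P^n_\tau(x,\cdot)+P^n_\tau(y,\cdot)$. By (a), the probability that $\{X,Y\}=\{z,z'\}$ is at most $q(z)q(z')$. Using (a) again and \eqref{deloc},
\[
E\big|\varphi^\eta_{t-\tau}(X,Y)\big|\le\|q\|_\infty\sum_zq(z)\sum_{z'\ne z}|\varphi^\eta_{t-\tau}(z,z')|\le C_\tau n^{-1/2}.
\]
Altogether, for every $\eta\in\Omega$,
\[
|\varphi^\eta_t(x,y)|\le CK^{-\delta}+C\tau^{\theta/2}\sqrt{K/t}+C_\tau n^{-1/2}.
\]
Let $n\to\infty$, then $\tau\to0$, and then $K\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loceq}}
For $F\in C_c(\R)$ we have $\langle\eta_t,F^n\rangle=\langle P^n_t\eta^n,F^n\rangle+n^{-1/2}\cZ^n_t(F^n)$. So Proposition \ref{prop:mean} and \eqref{var} give the first assertion.

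Let $F\in\cC$, $Q_n(\eta)=\cE_n(F^n;w_\eta)$ and $Q(r)=\cE(F;\chi_r)$. These are bounded, uniformly in $n$, $\eta$ and $r$, by Lemma \ref{lem:weights}. Fix $r>0$ and write $\rho^n=P^n_r\eta^n$. Then $\E[Q_n(\eta_r)]=\cE_n(F^n;w_n)$, where for $x\neq y$
\[
w_n(x,y)=\rho^n(x)[1-\rho^n(y)]+\rho^n(y)[1-\rho^n(x)]-2\varphi^{\eta^n}_r(x,y).
\]
If $\gamma>1$, Propositions \ref{prop:mean} and \ref{prop:cov}(b) show that $w_n$ approaches $\chi_r$ locally uniformly over $x\ne y$. If $\gamma\le1$, Proposition \ref{prop:cov}(a) shows that the covariance term tends to $0$ in $L^1_{\rm loc}(\R^2)$, so $w_n\to\chi_r$ locally in measure. In both cases Lemma \ref{lem:weights} yields
\begin{equation}\label{meanQ}
\E[Q_n(\eta_r)]\longrightarrow Q(r).
\end{equation}
This holds for every profile and every sequence of configurations converging to it.

Now let $0<r<r'$. We apply \eqref{meanQ} to the profile $\rho_r$ and the time $r'-r$. By the Markov property, the first assertion, Remark \ref{rem:red} and the identity $P_{r'-r}\rho_r=\rho_{r'}$, we get $\E[Q_n(\eta_{r'})\mid\eta_r]\to Q(r')$ in probability. Therefore
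\[
\E\big[(Q_n(\eta_r)-Q(r))(Q_n(\eta_{r'})-Q(r'))\big]\longrightarrow0 .
\]
Integrating over $s<r<r'<t$ and using dominated convergence finishes the proof. \qed

\appendix
\section{Auxiliary results}\label{sec:app}

Write $S_jh=h(\cdot+j)$ for $j\in\Z$. There are $j$ crossing bonds of length $j$. We use three elementary facts about $p$. First, for $0\le\ell<\min\{\gamma,2\}$,
\begin{equation}\label{el1}
\sup_n\ \Theta(n)\sum_{j\ge1}p(j)\min\{(j/n)^2,(j/n)^\ell\}<\infty ,
\end{equation}
as one sees by splitting the sum at $j=n$. Second, for $\gamma\ge2$,
\begin{equation}\label{el2}
\Theta(n)\sum_{1\le j\le n/\log n}p(j)(j/n)^2\to\kappa_\gamma,\qquad
\Theta(n)\sum_{j>n/\log n}p(j)\min\{(j/n)^2,1\}\to0 .
\end{equation}
For $\gamma=2$ the last expression is $O(\log\log n/\log n)$. Third, for $\gamma\ge2$ and $\ve>0$,
\begin{equation}\label{el3}
\frac{\Theta(n)}n\sum_{j>\ve n}jp(j)\le C_\ve\,\Theta(n)n^{-\gamma}\to0 .
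\end{equation}
Fix $\delta\in(0,1)$ with $\delta<\gamma$ and, if $\gamma>1$, with $1+\delta<\gamma$.

\begin{lem}\label{lem:tail}
The following bounds hold uniformly in $n$, $K\ge1$ and $t\in[0,2T]$.
\begin{itemize}
\item[(a)] $\|A_nG^n_K\|_\infty\le CK^{-\delta}$. If $\gamma>1$, then also $\|A_nG^n_K\|_1+\cE_n(G^n_K)\le CK^{-\delta}$.
\item[(b)] $\sum_{|y|\ge2Kn}P^n_t(x,y)\le CK^{-\delta}$ for $|x|\le Kn$.
\item[(c)] For $f\in\cT$, $\int_{|u|\ge K}|P^n_tf^n|\,du\le C_fK^{-\delta}$ and $D^n_t(f^n)\le C_ft^{1/3}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose first that $r^n\equiv1$, so that $A_n=\Theta(n)\sum_{j\ge1}p(j)(S_j+S_{-j}-2)$. With $v=j/n$, the function $(S_j+S_{-j}-2)G^n_K$ has supremum norm at most
\[
C\min\{v^2/K^2,1\}\le CK^{-\delta}\min\{v^2,v^\delta\},
\]
and $L^1$ norm at most
\[
C\min\{v^2/K,v\}\le CK^{-\delta}\min\{v^2,v^{1+\delta}\}.
\]
So the two bounds on $A_nG_K^n$ follow from \eqref{el1}. A barrier only changes crossing bonds, and $G^n_K$ differs at the ends of such a bond only if its length is at least $Kn$. The correction is thus at most $C\Theta(n)\sum_{j\ge Kn}p(j)$ in supremum norm and $C\Theta(n)\sum_{j\ge Kn}p(j)j/n$ in $L^1$. By \eqref{el1} the first is at most $CK^{-\delta}$, and so is the second if $\gamma>1$. Finally, for $\gamma>1$, a summation by parts gives $\cE_n(G_K^n)=-\langle G_K^n,A_nG_K^n\rangle\le\|A_nG_K^n\|_1$.

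(b) The supremum bound in (a) also holds, with the same proof, for $\Phi(u)=G_K(u)+G_K(-u)$. Now use $P^n_t\Phi^n\le\Phi^n+t\|A_n\Phi^n\|_\infty$.

(c) The first bound follows from (b), by splitting $f^n$ at $|u|=K/4$. For the second we may assume $0<t\le1$. Let $k=\lceil nt^{1/3}\rceil\le n$ and $h=k^{-1}\sum_{i=0}^{k-1}S_if^n$. Since $f$ has bounded variation, $\|S_if^n-f^n\|_2^2\le Ci/n$, and so $\|f^n-h\|_2^2\le Ct^{1/3}$. Also $\|S_jh-h\|_2\le C\min\{j/k,1\}$, so \eqref{el1} gives $\cE_n(h)\le C(n/k)^2\le Ct^{-2/3}$. By \eqref{spec},
\[
D^n_t(f^n)\le2D^n_t(f^n-h)+2D^n_t(h)\le2\|f^n-h\|_2^2+2t\,\cE_n(h)\le Ct^{1/3}.\qedhere
\]
\end{proof}

Recall that $N_n(h)^2=\|h\|_2^2+\cE_n(h)$.

\begin{lem}\label{lem:sob}
If $N_n(h_n)$ is bounded, then $(h_n)$ is relatively compact in $L^2_{\rm loc}$. If $\gamma>1$, then with $\theta=\min\{(\gamma-1)/2,1/4\}$,
\[
\|h\|_\infty\le CN_n(h),\qquad|h(x)-h(y)|\le CN_n(h)\,|(x-y)/n|^{\theta}
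\]
for $x,y$ on the same side of the barrier. In that case, if $N_n(h_n)$ is bounded, a subsequence converges locally uniformly to a continuous function on $\X$.
\end{lem}

\begin{proof}
It suffices to treat the right half-line. Let $\tilde h(x)=\tilde h(-1-x)=h(x)$ for $x\ge0$. For distinct $x,y\ge0$ we have $p(x+y+1)\le p(x-y)$. Hence the energy of $\tilde h$ without barrier is at most $4\cE_n(h)$. With $\hat h(\zeta)=n^{-1}\sum_x\tilde h(x)e^{-i\zeta x/n}$, Plancherel's identity gives
\[
\int_{-\pi n}^{\pi n}(1+\Lambda_n(\zeta))|\hat h(\zeta)|^2d\zeta\le CN_n(h)^2,\qquad
\Lambda_n(\zeta)=\Theta(n)\sum_jp(j)\big(1-\cos\tfrac{j\zeta}n\big).
\]
For $1\le|\zeta|\le\pi n$ we have
\[
\Lambda_n(\zeta)\ge c\,\Theta(n)(\zeta/n)^2\sum_{1\le j\le\pi n/|\zeta|}j^2p(j).
\]
This is at least $c|\zeta|^\gamma$ if $\gamma<2$, and at least $c\zeta^2$ if $\gamma>2$. If $\gamma=2$, it is at least $c\zeta^2/(1+\log|\zeta|)$, because $\log n\le(1+\log|\zeta|)(1+\log(\pi n/|\zeta|))$. In all cases $1+\Lambda_n(\zeta)\ge c(1+|\zeta|)^s$ on $[-\pi n,\pi n]$, with $s=\min\{\gamma,3/2\}$.

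It follows that $\|S_j\tilde h-\tilde h\|_2^2\le CN_n(h)^2|j/n|^s$. For a shift of the step function by a real number $v$, the bound becomes $CN_n(h)^2(|v|+1/n)^s$. Compactness follows from the Kolmogorov--Riesz criterion. If $s>1$, the pointwise bounds follow from Fourier inversion and the Cauchy--Schwarz inequality, since
\[
\int(1+|\zeta|)^{-s}d\zeta<\infty,\qquad\int\min\{\zeta^2v^2,1\}(1+|\zeta|)^{-s}d\zeta\le C|v|^{s-1}.
\]
The last assertion is the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lem}\label{lem:core}
The space $\cD$ is complete, and $\cC$ is a dense subspace of it.
\end{lem}

\begin{proof}
The norm of $\cD$ dominates that of $\mathcal H=H^\sigma(\R_-)\oplus H^\sigma(\R_+)$. The form is lower semicontinuous on $\mathcal H$, by Fatou's lemma and the continuity of traces. This proves completeness. Since $a$ is bounded, we also have $H^\sigma(\R)\subset\cD$ continuously.

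We use three standard facts \cite[Chapter 1]{LM}. The space $C_c^\infty(\R)$ is dense in $H^\sigma(\R)$. Its restrictions are dense in $H^\sigma(\R_\pm)$. For $\sigma>1/2$, $H^\sigma(\R)=\{f\in\mathcal H:[f]=0\}$.

\textbf{I.} If $\gamma>1$ and $\lambda=\infty$, then $\cD=H^\sigma(\R)$, and the claim follows.

\textbf{II.} Let $\gamma>1$ and $\lambda<\infty$. If $\gamma<2$, then (B1) and (B2) imply that $a(u,v)|u-v|^{-1-\gamma}$ is integrable over $\{u<0<v\}$. So in all cases the terms of $\cE$ that couple the two sides are at most $C\|f\|_\infty^2\le C\|f\|_{\mathcal H}^2$. Hence $\cD=\mathcal H$ with equivalent norms, and the claim follows.

\textbf{III.} Let $\gamma\le1$. By truncation it suffices to approximate a bounded $f\in\cD$. Take $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ near $0$. As $\sigma\le1/2$, the dilates $\psi(i\,\cdot)$ are bounded in $H^\sigma(\R)$, and they tend to $0$ in $L^2$. By Mazur's lemma there are finite convex combinations $\psi_k$ of the dilates with $i\ge k$ that tend to $0$ in $H^\sigma(\R)$. They also tend to $0$ pointwise off the origin. By dominated convergence $\|f\psi_k\|_2\to0$ and
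\[
\cE(f\psi_k)\le2\|f\|_\infty^2\cE(\psi_k)+c_\gamma\iint a(u,v)\psi_k(u)^2\frac{(f(u)-f(v))^2}{|u-v|^{1+\gamma}}\,du\,dv\longrightarrow0 .
\]
The function $f(1-\psi_k)\in\mathcal H$ vanishes near $0$, so it belongs to $H^\sigma(\R)$. There it can be approximated by elements of $C_c^\infty(\R)\subset\cC$.
\end{proof}

\begin{lem}\label{lem:weights}
Let $F\in\cC$, and let $w_n$ and $w$ be symmetric weights with values in $[0,1]$. If $\gamma>1$, assume that $w$ is continuous on $\X^2$, and that $w_n(x,y)-w(x/n,y/n)\to0$ uniformly over distinct $x,y\in[-Rn,Rn]$, for every $R$. If $\gamma\le1$, assume that $w_n\to w$ locally in measure. Then $\cE_n(F^n;w_n)\to\cE(F;w)$.
\end{lem}

\begin{proof}
Fix $\ve\in(0,1)$ and split the bonds into three families.

\textbf{I.} \emph{Non-crossing bonds.} Let $\gamma\ge2$. The right half-line contributes
\[
\Theta(n)\sum_{j\ge1}p(j)\,\frac1n\sum_{x\ge0}w_n(x,x+j)[F^n(x+j)-F^n(x)]^2 .
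\]
The inner average is at most $C\min\{(j/n)^2,1\}$. Uniformly in $j\le n/\log n$, it equals $(j/n)^2\big(\int_0^\infty w(u,u)F'(u)^2du+o(1)\big)$. Now \eqref{el2} gives the required limit. The left half-line is treated in the same way.

Let $\gamma<2$. The contribution is the integral over $\{uv>0\}$ of $r^nk_n$, where
\[
k_n(u,v)=\tfrac12n^{1+\gamma}p(y-x)w_n(x,y)[F^n(y)-F^n(x)]^2,\qquad x=\lfloor nu\rfloor,\ y=\lfloor nv\rfloor.
\]
This function converges locally in measure to $\frac{c_\gamma}2w(u,v)(F(u)-F(v))^2|u-v|^{-1-\gamma}$. For some $R$, it is dominated by the integrable function
\[
C\,\one_{\{\min(|u|,|v|)\le R\}}\min\big\{|u-v|^{-1-\gamma},\ 1+|u-v|^{1-\gamma}\big\}.
\]
So it converges in $L^1$, and (B1) gives the limit.

\textbf{II.} \emph{Crossing bonds longer than $\ve n$.} If $\gamma\ge2$, their contribution vanishes by \eqref{el3}. If $\gamma<2$, the preceding argument shows that it converges to the part of the integral in \eqref{form} over $\{uv<0,\ |u-v|>\ve\}$.

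\textbf{III.} \emph{Crossing bonds of length at most $\ve n$.} If $[F]=0$, then $F$ is Lipschitz, and by \eqref{el1} these bonds contribute at most $C\Theta(n)\sum_{j\le\ve n}p(j)(j/n)^3\le C\ve$. Otherwise $\gamma>1$ and $\lambda<\infty$. Their contribution is then $\lambda_n(\ve)\{w(0^-,0^+)[F]^2+o(1)\}$, where $o(1)$ vanishes as $n\to\infty$ and then $\ve\to0$.

Letting $\ve\to0$ and using (B2) completes the proof.
\end{proof}

\begin{prop}\label{prop:sg}
If step functions $f_n$ converge to $f$ in $L^2$ and $t>0$, then $P^n_tf_n\to P_tf$ and $A_nP^n_tf_n\to AP_tf$ in $L^2$. For $f\in\cT$ and $t\le T$, we also have $P^n_tf^n\to P_tf$ in $L^1$.
\end{prop}

\begin{proof}
\textbf{I.} \emph{Lower bound.} Set $\cE=\infty$ outside $\cD$. We show that
\begin{equation}\label{liminf}
h_n\to h\text{ weakly in }L^2\quad\Longrightarrow\quad\liminf_n\cE_n(h_n)\ge\cE(h).
\end{equation}
We may assume that $N_n(h_n)$ is bounded. By Lemma \ref{lem:sob}, $h_n\to h$ in $L^2_{\rm loc}$, and locally uniformly on $\X$ if $\gamma>1$. We bound from below the contributions of disjoint families of bonds.

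If $\gamma>1$, the crossing bonds of length at most $\ve n$ contribute at least
\[
\lambda_n(\ve)\big(|[h]|-C\ve^\theta-o(1)\big)_+^2 .
\]
As $n\to\infty$ and then $\ve\to0$, this gives $\lambda[h]^2$, also when $\lambda=\infty$.

If $\gamma<2$, consider the region $\{|u-v|>2\ve,\ |u|,|v|<1/\ve\}$. There $(h_n(u)-h_n(v))^2$ converges in $L^1$ and the rescaled kernel $n^{1+\gamma}p$ converges uniformly. By (B1) its contribution converges to the integral in \eqref{form} over this region. As $\ve\to0$ we obtain the whole integral.

If $\gamma\ge2$, the right half-line contributes $\Theta(n)\sum_{j\ge1}p(j)\omega_n(j)^2$, where $\omega_n(j)=\|S_jh_n-h_n\|_{L^2(\R_+)}$. The triangle inequality gives $\omega_n(kj)\le k\,\omega_n(j)$. Fix $v>0$ and let $\omega(v)=\|h(\cdot+v)-h\|_{L^2(\R_+)}$. For $j\le n/\log n$ take $k=\lfloor vn/j\rfloor$, so that $kj/n\to v$ uniformly in $j$. By weak lower semicontinuity of the norm, $\omega_n(kj)\ge\omega(v)-o(1)$ uniformly in $j$. Hence $\omega_n(j)\ge\frac j{vn}(\omega(v)-o(1))$. By \eqref{el2}, the lower limit of the contribution is at least $\kappa_\gamma\omega(v)^2/v^2$. Letting $v\to0$ shows that $h\in H^1(\R_+)$ and gives the bound $\kappa_\gamma\int_0^\infty(h')^2$. The left half-line is treated in the same way. This proves \eqref{liminf}.

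\textbf{II.} \emph{Resolvents and semigroups.} The remaining argument is that of \cite{Mosco}. Let $\Pi_n$ be the orthogonal projection onto step functions, and let $R_n=(1-A_n)^{-1}\Pi_n$ and $R=(1-A)^{-1}$. For $f\in L^2$, the function $h_n=R_nf$ minimizes
\[
I_n(h)=\|h\|_2^2+\cE_n(h)-2\langle f,h\rangle
\]
among step functions, and $N_n(h_n)\le\|f\|_2$. Likewise $Rf$ is the unique minimizer of the functional $I$ defined with $\cE$.

Lemmas \ref{lem:core} and \ref{lem:weights} give $\limsup_nI_n(h_n)\le\inf_{\cC}I=I(Rf)$. By \eqref{liminf}, every weak limit point of $(h_n)$ equals $Rf$. By \eqref{liminf} again, $\limsup_n\|h_n\|_2\le\|Rf\|_2$. Thus $R_n\to R$ strongly.

These operators are self-adjoint with spectrum in $[0,1]$. By polynomial approximation, $\Phi(R_n)\to\Phi(R)$ strongly for every $\Phi\in C([0,1])$. The choices $\Phi(z)=e^{t(1-1/z)}$ and $\Phi(z)=(1-1/z)e^{t(1-1/z)}$, with $\Phi(0)=0$, give the two convergences in $L^2$. The convergence in $L^1$ follows from the one in $L^2$ and the tail bound in Lemma \ref{lem:tail}(c).
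\end{proof}

\end{document}
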